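\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Failure of self-averaging for fractional percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional percolation is a random graph process in which three vertices are sampled at each step and two of them are joined. The choice depends only on their component sizes and on a parameter $f\in(0,1]$. Schr\"oder, Rahbari and Nagler predicted that the fraction of vertices in the largest component stays random as the number of vertices tends to infinity. We prove this for all sufficiently small $f$. The process has a deterministic percolation threshold, and at every edge density above it the relative variance of the largest component is bounded away from zero. In particular the giant component has no deterministic scaling limit, even along a subsequence. This confirms the expectation of Riordan and Warnke that a natural size rule can produce a giant component that is not concentrated.
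\end{abstract}

\section{Introduction}

Fractional percolation, introduced in \cite{SRN}, is a random graph process that discourages mergers between components of very different sizes. Fix $f\in(0,1]$, and let $G_0$ be the empty graph on $n$ vertices. To pass from $G_m$ to $G_{m+1}$, choose three distinct vertices uniformly at random, and label them $v_1,v_2,v_3$ so that their component sizes satisfy $S_1\ge S_2\ge S_3$. Then add the edge $v_iv_j$, $i<j$, that minimizes
\[
fS_i-S_j ,
\]
with ties broken at random. The case $f=1$ is the Devil's staircase model of Nagler, Tiessen and Gutch \cite{NTG}. (In \cite{SRN} the last two components are joined once no others remain. This plays no role during $O(n)$ steps, and we omit it.)

We write $L_1\ge L_2\ge\cdots$ for the component sizes, and \emph{whp} means with probability tending to one as $n\to\infty$. Set
\[
R=1+\frac1f,\qquad \lambda=1+\frac1R .
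\]
The pair $v_1v_3$ can be chosen only if $S_1=S_2=S_3$. The rule chooses $v_1v_2$ if
\begin{equation}\label{rule}
S_2>\frac{S_1}R+\frac{S_3}{1+f},
\end{equation}
and $v_2v_3$ if the reverse strict inequality holds. We will often use the following consequence.
\begin{equation}\label{unequal}
\parbox{0.85\textwidth}{If components of sizes $x$ and $y\le x/R$ are joined, then the third vertex lies in a component of some size $a>x$, and $x\le a/R+y$.}
\end{equation}

In the terminology of Riordan and Warnke, this is a $3$-vertex size rule. We first recall what their general theorems say about it. Part (a) below is \cite[Theorem 2 and Remark 9]{RW1}, and part (b) is contained in \cite[Theorem 1]{RW3}.

\begin{theorem}\label{thRW}
\textup{(a)} For every $\e>0$ there is $k(\e)$, independent of $f$, such that whp, at every step, fewer than $L_1+L_2+\e n$ vertices lie in components of size at least $k(\e)$. In particular, whp $L_3=o(n)$ throughout the process.

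\textup{(b)} There is $d_c=d_c(f)\in(0,1]$ such that $L_1(G_{\lfloor dn\rfloor})=O(\log n)$ whp for $d<d_c$. For $d\ge d_c$ the susceptibility $n^{-1}\sum_iL_i^2$ of $G_{\lfloor dn\rfloor}$ tends to infinity in probability.
\end{theorem}

Below $d_c$, every size rule obeys a law of large numbers \cite{RW3}. For bounded-size Achlioptas rules, $L_1/n$ has a deterministic limit at all densities \cite{SW,RW1}. The same holds for well-behaved merging rules whose differential equations have a unique solution \cite{RW4}.

Riordan and Warnke expected that the result of \cite{RW3} cannot be extended past $d_c$ in general, because for certain natural size rules the giant component should not be concentrated. They gave simulations and heuristics in \cite{RW2}, where they also noted that artificial nonconvergent rules are easy to construct. For fractional percolation this failure of \emph{self-averaging} was predicted in \cite{NTG,SRN}, where it is proposed as a mechanism for crackling noise; see also \cite{SCN} and the survey \cite{DN}.

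The prediction starts from the observation that $L_1$ climbs a geometric staircase. The next statement is essentially contained in \cite{NTG,SRN}, and follows quickly from Theorem \ref{thRW}(a).

\begin{proposition}\label{prstair}
Let $f\in(0,1]$ and $\e>0$. Whp every increase of $L_1$ from a value of at least $\e n$ multiplies it by a factor in $[\lambda,\lambda+\e]$.
\end{proposition}

Thus the macroscopic values of $L_1/n$ are determined by one number, the \emph{phase} $\log(L_1/n)$ modulo $\log\lambda$. Proposition \ref{prstair} does not say whether the phase is random. The phase is settled while $L_1=o(n)$, and it could conceivably converge to a constant. Our main result is that, for small $f$, it does not.

\begin{theorem}\label{thmain}
There is $f_0>0$ with the following property. For every $f\in(0,f_0]$ there is $c=c(f)>0$ such that, for every $d>d_c$,
\begin{equation}\label{main}
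\liminf_{n\to\infty}\ \inf_{v>0}\ \bP\bigl(|L_1(G_{\lfloor dn\rfloor})-v|\ge cv\bigr)\ge c .
\end{equation}
Moreover $L_1(G_{\lfloor dn\rfloor})\ge c'n$ whp, for some $c'=c'(f,d)>0$.
\end{theorem}

\begin{remark}
(i) Taking $v=\bE L_1$ in \eqref{main} gives
\[
\liminf_{n\to\infty}\frac{\operatorname{Var}L_1(G_{\lfloor dn\rfloor})}{(\bE L_1(G_{\lfloor dn\rfloor}))^2}\ge c^3\qquad\text{for all }d>d_c .
\]
This is the criterion for failure of self-averaging used in \cite{RW2,SRN}. It also follows that $d_c$ is the percolation threshold, and that for $d>d_c$ no subsequence of $L_1(G_{\lfloor dn\rfloor})/n$ converges in probability to a constant. We know of no earlier proof of these facts for any value of $f$.

(ii) The prediction of \cite{SRN} covers all $f\in(0,1]$. We prove it only for $f\le f_0$, and we do not compute $f_0$. The remaining values, including $f=1$, are left open.

(iii) The randomness that we exhibit arises when $L_1$ is between $n^{0.74}$ and $n^{0.76}$. Here is the heuristic reason. When the two largest components have size of order $qn$, a triple meeting both of them and a third comparable set appears once in about $q^{-3}$ steps. One stair lasts about $qn$ steps. For $q\approx n^{-1/4}$ there are only boundedly many such triples per stair, so with positive probability there are none. Their absence makes $L_2$ overshoot and shifts the phase. Most of the proof is spent on showing that the later evolution cannot undo this shift.
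\end{remark}

The paper is organized as follows. Section \ref{secstair} proves Proposition \ref{prstair}, and Section \ref{seccoag} collects estimates on coagulation. Sections \ref{secbefore} and \ref{secafter} study the process before and after the transition. Theorem \ref{thmain} is proved in Section \ref{secphase}.

\section{The staircase}\label{secstair}

The lemma of this section is deterministic. It reduces the control of the phase to a bound on $L_3$.

\begin{lemma}\label{lemstair}
Let $\e\le1/(2R^2)$. Suppose that $L_1=A$ and $L_3\le\e A$ from some step until the next increase of $L_1$.

\textup{(i)} That increase is a merger of the two largest components. It requires $L_2>A/R$, and immediately after it $L_2\le\e A$.

\textup{(ii)} If $L_2\le A/R$ at the initial step, then the next value of $L_1$ lies in $[\lambda A,(\lambda+2\e)A]$.
\end{lemma}

\begin{proof}
Consider a merger of components of sizes $x\ge y$ that are not the two largest. Then $y\le\e A$. If $x>A/R$, then $y<x/R$, and \eqref{unequal} gives $x\le A/R+\e A$. In all cases $x+y\le(1/R+2\e)A<A$. So such mergers do not change $L_1$, and they cannot raise $L_2$ above $(1/R+2\e)A$. By \eqref{unequal} again, the largest component can only merge with a component of size greater than $A/R$. Both claims follow.
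\end{proof}

\begin{proof}[Proof of Proposition \ref{prstair}]
By Theorem \ref{thRW}(a), whp $L_3/L_1=o(1)$ whenever $L_1\ge\e n/4$. Since $L_1$ at most doubles in one step, its first increase from a value of at least $\e n/4$ ends below $\e n$. By Lemma \ref{lemstair}(i), $L_2\le L_1/R$ immediately after this increase and after each later one. Now apply Lemma \ref{lemstair}(ii).
\end{proof}

\section{Coagulation estimates}\label{seccoag}

From now on we assume $R>1000$ and work in continuous time. Each unordered triple of vertices rings at rate $n^{-2}$, so step $\lfloor dn\rfloor$ occurs whp at time $6d+o(1)$. We write $\cA$ for the generator and $(\cF_t)$ for the filtration. A given vertex is sampled at rate at most $1/2$. Hence whp
\begin{equation}\label{iso}
\text{at least $e^{-6}n$ vertices are isolated up to time $10$.}
\end{equation}

Given the current graph, let $X$ and $Y$ be the component sizes of two independent uniform vertices, and let $\av{\cdot}$ denote the average over these vertices. Put
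\[
u(z)=\av{1_{X\ge z}},\qquad K(z)=\av{X\wedge z},\qquad M_k=\av{X^k},\qquad \chi=M_1 .
\]
These quantities are nondecreasing in time, which we indicate by a subscript when needed.

Two distinct components of sizes $x,y$ merge at rate $xyW/n$, where $W\in[0,1]$ depends on the pair and on the graph. Set $W=0$ for two vertices of the same component. By symmetry, for every function $g$,
\begin{equation}\label{gen}
\cA\av{g(X)}=\av{WX\,(g(X+Y)-g(X))}.
\end{equation}
If $y\le x\le y/(2f)$, then \eqref{rule} holds for every third vertex whose component has size less than $y/2$. Therefore, for distinct components,
\begin{equation}\label{Wlow}
W\ge1-u(y/2)\qquad\text{if }y\le x\le y/(2f).
\end{equation}

We first bound growth from above. Let $\psi(z)=\av{1-e^{-X/z}}$.

\begin{lemma}\label{lemup}
Whp the following hold for all $0\le s\le t\le10$.

\textup{(i)} For all integers $1\le z\le n$,
\[
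\psi_t(z)-\psi_s(z)\le(1+o(1))\int_s^t\cA\psi(z)\,dr+\frac{z\log^3n}n .
\]

\textup{(ii)} If $1\le z\le n$, $K_s(z)\le a$, $z^2\log^4n\le na$ and $a(t-s)\le0.99$, then
\[
K_t(z)\le\frac{(1+o(1))\,a}{1-a(t-s)} .
\]
\end{lemma}

\begin{proof}
Let $F$ be a function of the graph whose jumps lie in $[0,b]$, and let $\alpha=1/\log n$. By convexity,
\[
\exp\Bigl(\frac\alpha b(F_t-F_s)-\frac{e^\alpha-1}b\int_s^t\cA F\,dr\Bigr),\qquad t\ge s,
\]
is a supermartingale. Apply the maximal inequality for each $s\in n^{-1}\mathbb Z$, and use $\cA F\le nb$ for the other values of $s$. With probability $1-n^{-\omega(1)}$ we obtain
\[
F_t-F_s\le(1+o(1))\int_s^t\cA F\,dr+b\log^3n\qquad\text{for all }s\le t\le10 .
\]
The jumps of $\psi(z)$ are at most $z/n$, which gives (i).

The jumps of $K(z)$ are at most $2z^2/n$. It suffices to take a union bound over integer $z$, because $K(z)$ and $\cA K(z)$ are linear between consecutive integers. By \eqref{gen}, $\cA K(z)\le K(z)^2$. Comparison with the equation $K'=K^2$ gives (ii).
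\end{proof}

For growth from below we move mass through dyadic ranges of sizes, allowing a summable loss in each range. This is the method of Jeon \cite{J} for the Marcus--Lushnikov process, in the form given by Rezakhanlou \cite[Section 2]{R}. We let the losses be largest at both ends of the range, so that the argument reaches components of size proportional to the available mass. Put $c_0=1/200$.

\begin{lemma}\label{lemladder}
There is an absolute constant $C_0$ such that whp the following holds for all $s,m,h,z,y$ with $z\ge1$, $z\log^3n\le hn$ and $z\le y\le c_0hn$. If $u_s(z)\ge m\ge u_s(y)$, then
\[
u_{s+\Delta}(y)\ge m-h,\qquad\text{where }\Delta=\frac{C_0\,(m-u_s(y))}{zh^2},
\]
provided $s+\Delta\le10$.
\end{lemma}

\begin{proof}
After rounding, only polynomially many values of the parameters matter. So we fix them and show that, on \eqref{iso}, the claim fails with probability $n^{-\omega(1)}$. We may assume that $D:=m-u_s(y)>h$.

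Let $I=\lceil\log_2(y/z)\rceil$, let $z_i=2^iz$ for $i<I$, and let $z_I=y$. Define
\[
h_i=\frac h{13}\bigl(2^{-i/4}+2^{-(I-i)/4}\bigr),\qquad m_0=m,\qquad m_{i+1}=m_i-h_i .
\]
Then $m_I\ge m-h$, and $h_in\ge4z_i$ for $i<I$. Let $T_0=s$, and let $T_{i+1}$ be the first time from $T_i$ on at which $u(z_{i+1})\ge m_{i+1}$.

During $[T_i,T_{i+1})$, at least $h_in$ vertices lie in components with sizes in $[z_i,z_{i+1})$. At least $h_i^2n^2/4$ pairs of these vertices lie in different components. By \eqref{rule}, a triple made of such a pair and an isolated vertex merges two components in this range. (If $z_i=1$, all three vertices are isolated, and any two of them will do.) So these mergers occur at rate at least $ch_i^2n$, with $c$ absolute.

Each of them raises $u(z_{i+1})$ by at least $2z_i/n$, so at most $Dn/z_i$ of them are needed. By the Poisson tail bound, with probability $1-n^{-\omega(1)}$,
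\[
T_I-s\le C\sum_{i<I}\frac{Dn/z_i+\log^2n}{h_i^2n}
\le\frac{CD}{zh^2}+\frac{C(y/z)^{1/4}\log^2n}{nh^2}.
\]
The last term is at most a constant times the preceding one, because $y\le hn$, $D>h$ and $hn/z\ge\log^3n$.
\end{proof}

\section{Before gelation}\label{secbefore}

Let $\tau$ be the first time at which $\chi\ge n^{0.28}$. In this section we show that, for small $f$, the size distribution at time $\tau$ is regular on every scale.

\begin{theorem}\label{thbefore}
There are constants $f_0>0$ and $C$ such that, for $f\le f_0$, whp $\tau\le6d_c+o(1)$ and
\begin{equation}\label{reg}
C^{-1}\Bigl(\frac zy\Bigr)^{0.49}\le\frac{K_\tau(z)}{K_\tau(y)}\le C\Bigl(\frac zy\Bigr)^{0.51}
\qquad\text{for }1\le y\le z\le n^{0.55}.
\end{equation}
\end{theorem}

We follow the first three moments, as Janson and Spencer \cite{JS} did for the Bohman--Frieze process. Here the moment equations do not close, so we use a continuity argument. As long as $W$ is close to $1$ on average, the moments grow nearly as in the Erd\H os--R\'enyi process. This gives \eqref{reg}, which in turn keeps $W$ close to $1$.

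\begin{proof}
\emph{Step 1.} In this proof the constants $c,C$ do not depend on $f$. Set
\[
\xi=\frac{M_2}\chi,\qquad\rho=\frac{M_3\chi}{M_2^2},\qquad\beta=\frac{L_1^4}{nM_3},\qquad
\pi_j=\frac{\av{(1-W)X^jY}}{M_j\chi}\quad(j=1,2),
\]
and $\Lambda_t=\int_0^t\chi_s\,ds$. Note that $\rho\ge1$ and $\xi\ge\chi$. By \eqref{gen},
\begin{gather}
\cA\chi=(1-\pi_1)\chi^2,\qquad\cA M_2=3(1-\pi_2)\chi M_2,\label{m12}\\
\cA M_k\le(k+1)\chi M_k+\sum_{i=2}^{k-1}\binom kiM_iM_{k+1-i}\qquad(k\ge2).\label{mk}
\end{gather}
In particular $\cA M_3\le(4+3/\rho)\chi M_3$.

Let $\delta=10^{-3}$, let $k_0=k(\delta/10)$ be as in Theorem \ref{thRW}(a), and put $\chi_1=20k_0/\delta$. Let $\sigma_1$ be the first time at which $\chi\ge\chi_1$. By Theorem \ref{thRW}(b), whp $\sigma_1\le7$, and then $\Lambda_{\sigma_1}\le7\chi_1$. Let $\sigma$ be the smallest of the following times:
\begin{itemize}
\item $\tau\wedge8$;
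\item the first time at which $\beta>n^{-0.01}$;
\item the first time from $\sigma_1$ on at which $\pi_1\vee\pi_2>\delta$.
\end{itemize}
We will show that $\sigma=\tau$ whp.

\emph{Step 2.} For $j\le3$, each relative jump of $M_j$ on $[0,\sigma]$ is at most $(2L_1)^{j+1}/(nM_j)\le16\beta\le16n^{-0.01}$. The sum of these relative jumps is $O(\log n)$, so the sum of their squares is $o(1)$. By Doob's inequality, whp $\log M_j-\int\cA M_j/M_j$ is $o(1)$ uniformly on $[0,\sigma]$.

Write $[F]=F_t-F_s$. For $\sigma_1\le s\le t\le\sigma$, \eqref{m12} gives, up to additive errors $o(1)$,
\begin{equation}\label{incr}
(1-\delta)[\Lambda]\le[\log\chi]\le[\Lambda],\qquad
(2-3\delta)[\Lambda]\le[\log\xi]\le(2+\delta)[\Lambda].
\end{equation}
Since $dt=d\Lambda/\chi$, it follows that
\begin{equation}\label{rest}
t-s\le(1+2\delta)/\chi_s .
\end{equation}
In particular $\sigma<8$. On all of $[0,\sigma]$ we also have
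\begin{equation}\label{crude}
ce^{(1-\delta)\Lambda}\le\chi\le Ce^{\Lambda},\qquad ce^{3(1-\delta)\Lambda}\le M_2\le Ce^{3\Lambda}.
\end{equation}

Up to time $\sigma_1$ we have $\log\rho\le8\Lambda+o(1)$. Afterwards
\[
[\log\rho]\le\int_s^t\Bigl(\frac3\rho-1+6\delta\Bigr)d\Lambda+o(1),
\]
and the integrand is below $-0.1$ when $\rho\ge3.5$. Hence $\rho\le C$ on $[0,\sigma]$. Moreover there is a constant $\chi_2\ge\chi_1$ such that $\rho\le4$ on $[\sigma_2,\sigma]$, where $\sigma_2$ is the first time at which $\chi\ge\chi_2$. By \eqref{crude}, $\xi\le C$ up to time $\sigma_2\wedge\sigma$.

\emph{Step 3.} Let $\sigma_2\le s\le t\le\sigma$. Let $\hat X$ have the law of $X$ at time $s$, biased by $X$. Its mean is $\xi_s$, its second moment is at most $4\xi_s^2$, and
\[
K_s(z)=\chi_s\,\bE\min(1,z/\hat X).
\]
The inequalities of Paley--Zygmund and Markov give $\bP(\hat X>\xi_s/2)\ge1/16$ and $\bP(\hat X\le2\xi_s)\ge1/2$. Thus $\chi_s/16\le K_s(\xi_s/4)\le31\chi_s/32$.

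We apply Lemma \ref{lemup}(ii) with $a=31\chi_s/32$. This is allowed because $\xi_s^2/\chi_s\le n^{0.9}$ by \eqref{crude}, and $a(t-s)\le0.971$ by \eqref{rest}. The result is
\[
\chi_s/16\le K_t(\xi_s/4)\le40\chi_s .
\]
The jumps of $\log\xi$ are $o(1)$, so every $z\in[\xi_{\sigma_2},\xi_t]$ is within a factor $2$ of some $\xi_s$. By \eqref{incr},
\[
\bigl|[\log\chi]-\tfrac12[\log\xi]\bigr|\le0.01\,\bigl|[\log\xi]\bigr|+o(1).
\]
We also have $K(z)\le K(2z)\le2K(z)$, and $1\le K(z)\le z$, which covers bounded $z$. We conclude that for all $t\le\sigma$,
\begin{equation}\label{regt}
C^{-1}(z/y)^{0.49}\le K_t(z)/K_t(y)\le C(z/y)^{0.51}\qquad\text{for }1\le y\le z\le\xi_t .
\end{equation}

\emph{Step 4.} We next bound $\beta$. For $k\ge2$ let $\alpha_k=3+(k-2)(2+\delta)$ and $V_k=e^{-\alpha_k\Lambda}M_k$. We have $\alpha_k\ge k+1$ and $\alpha_i+\alpha_{k+1-i}-\alpha_k=1-\delta$. So, as long as \eqref{crude} holds, \eqref{mk} bounds the drift of $V_k$ by
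\[
C_k\,\chi\sum_{i=2}^{k-1}V_iV_{k+1-i}.
\]
We claim that whp $V_k$ is bounded on $[0,\sigma]$ by a power of $\log n$. Assume this for smaller indices, and stop the process if one of those bounds or \eqref{crude} fails. Since $\Lambda=O(\log n)$, the integrated drift of $V_k$ is then at most a power of $\log n$. The claim follows by optional stopping and Markov's inequality.

Take $k=100$. From $L_1^{k+1}\le nM_k$ we get $L_1^4\le n^{0.04}e^{(8+4\delta)\Lambda}$. By \eqref{crude}, $M_3\ge M_2^2/\chi\ge ce^{(5-6\delta)\Lambda}$ and $e^\Lambda\le Cn^{0.2803}$. Hence
\begin{equation}\label{beta}
\beta\le Cn^{-0.96}e^{(3+10\delta)\Lambda}\le n^{-0.1}\qquad\text{on }[0,\sigma].
\end{equation}

\emph{Final step.} We bound $\pi_j$ on $[\sigma_1,\sigma]$. It is the mean of $1-W$ when the two vertices are biased by $X^jY$. Under this law they remain independent, $Y$ is distributed as $\hat X$, and $X$ stochastically dominates $\hat X$. Let $g=\sqrt{2f}$. By \eqref{Wlow},
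\[
1-W\le u(X/2)+u(Y/2)+1_{X\vee Y>\xi/g}+1_{X\wedge Y<g\xi}+1_{\text{same component}} .
\]
We estimate the means of these terms in turn.
\begin{itemize}
\item Each of the first two has mean at most $\av{Yu(Y/2)}/\chi\le2k_0/\chi+u(k_0)$. Since $L_1\le\sqrt{n\chi}=o(n)$, Theorem \ref{thRW}(a) bounds this by $\delta/5+o(1)$.
\item The third has mean at most $g(\rho+1)\le Cg$, by Markov's inequality.
\item The fourth vanishes if $g\xi\le1$. Otherwise its mean is at most $2K(g\xi)/\chi\le Cg^{0.49}$, by \eqref{regt} and $K(\xi)\le\chi$.
\item The last has mean at most $L_1^2/(n\chi)\le\beta=o(1)$.
\end{itemize}
Since $C$ does not depend on $f$, we can choose $f_0$ so that $\pi_1\vee\pi_2<\delta$ on $[\sigma_1,\sigma]$ for all $f\le f_0$. Together with \eqref{beta} and $\sigma<8$, this shows that $\sigma=\tau$.

By \eqref{crude}, $\xi_\tau\ge n^{0.55}$, so \eqref{regt} gives \eqref{reg}. Finally, fix $M\ge\chi_1$. By Theorem \ref{thRW}(b), whp $\chi$ reaches $M$ by time $6d_c+o(1)$. By \eqref{rest}, $\tau$ comes at most $2/M$ later. As $M$ is arbitrary, the proof is complete.
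\end{proof}

\section{After gelation}\label{secafter}

Our aim in this section is a bound on $L_3$ that can be summed over all the stairs. Fix $f\le f_0$; constants may now depend on $f$. Let $\cG$ be the event that \eqref{iso} and the conclusions of Theorem \ref{thRW}(a), Lemmas \ref{lemup} and \ref{lemladder}, and Theorem \ref{thbefore} all hold. Then $\bP(\cG)\to1$.

\emph{From now on time is counted from $\tau$}, and we assume that the graph at the new time $0$ satisfies \eqref{reg}. For $n^{-0.26}\le t\le1/2$ define $\ell=\ell(t)$, $q=q(t)$ and $\kappa=\kappa(t)$ by
\[
K_0(\ell)=\frac1{2t},\qquad q=\frac1{2t\ell},\qquad\kappa=ntq^3 .
\]
These functions are known at time $0$, and $q(1/2)=1$. By \eqref{reg}, for $s\le t$ and large $n$,
\begin{equation}\label{qreg}
c\,(t/s)^{0.96}\le\frac{q(t)}{q(s)}\le C\,(t/s)^{1.05},\qquad q\ge n^{-0.28},\qquad\frac{nq}\ell\ge n^{0.19}.
\end{equation}
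Below, $t$ always lies in $[n^{-0.259},1/2]$.

\begin{lemma}\label{lemsize}
On $\cG$ we have $K_t(\ell)\le3\ell q$ and $\ cqn\le L_1(t)\le L_1(t)+L_2(t)\le4qn$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{lemup}(ii) with $a=\ell q$. It gives $u_t(\ell)\le3q$, and hence $L_1+L_2\le3qn+2\ell\le4qn$.

For the lower bound, note that $K_0(\ell)\le K_0(c_1\ell)+\ell u_0(c_1\ell)$. By \eqref{reg}, a small constant $c_1$ makes $u_0(c_1\ell)\ge q/2$. Use this with $s=t/C_1$ in place of $t$, and apply Lemma \ref{lemladder} at time $0$ with
\[
z=1\vee c_1\ell(s),\qquad m=q(s)/2,\qquad h=m/2,\qquad y=c_0hn .
\]
Then $\Delta\le16C_0s/c_1$, which is at most $t$ for large $C_1$. So $L_1(t)\ge y\ge cq(t)n$.
\end{proof}

A large third component could appear if much mass reached large sizes in one short burst. The next lemma excludes this. It is a quantitative counterpart, for our rule, of the continuity theorem of \cite{RW1}. Its proof is a decay of oscillation argument in the style of De Giorgi. For a given $t$ put
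\[
\ell^*=\ell n^{0.02},\qquad\Gamma_s=u_s(\ell^*),\qquad\theta_0=q+n^{-0.01}.
\]

\begin{lemma}\label{lemholder}
There are constants $\gamma\in(0,1/30)$ and $C_2\ge1$ such that the following hold on $\cG$ whenever $\theta_0\le1$.

\textup{(i)} If $\theta_0\le\theta\le1$, $\ t/8\le s\le s'\le t$ and $s'-s\le\theta t$, then $\Gamma_{s'}-\Gamma_s\le C_2\theta^\gamma q$.

\textup{(ii)} If $h\ge C_2\theta_0^\gamma q$ and $t/4\le s\le t$, then $\Gamma_s\le u_s(c_0hn)+2h$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We use powers of two $z$ with $\ell\le z\le2\ell q^{-1/30}$. By \eqref{qreg}, $\ell^*/z\ge n^{0.01}$. Call a quantity \emph{negligible} if it is $O(qn^{-0.1})$. The error in Lemma \ref{lemup}(i) is negligible. So are all terms containing a factor $e^{-X/z}$ with $X\ge\ell^*/R$. Put
\[
\phi(z)=\av{(1-e^{-X/z})1_{X<\ell^*}},\qquad b(z)=\av{(X/z)e^{-X/z}1_{X<\ell^*}} .
\]
Up to a negligible error, $\psi(z)=\phi(z)+\Gamma$. By Lemma \ref{lemsize}, up to time $t$ we have $\Gamma\le3q$ and $b(z)\le\phi(z)\le3q$.

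By \eqref{gen}, $\cA\psi(z)=\av{WXe^{-X/z}(1-e^{-Y/z})}$. If $Y\ge\ell^*$ and $X<\ell^*/R$, then $W\le\Gamma$ by \eqref{unequal}. So, up to a negligible error,
\begin{equation}\label{psidrift}
\cA\psi(z)\le z\,b(z)\,\bigl(\phi(z)+9q^2\bigr).
\end{equation}

\emph{Step 2.} We claim that there is a constant $c_2\in(0,1/4)$ with the following property. Suppose that $q^{31/30}\le H\le3q$ and that $\phi(z)\le H$ on an interval $[s_0,t]$. Then
\begin{equation}\label{osc}
\phi(2z)\le(1-c_2)H\quad\text{on }[s_0+\Delta,t],\qquad\text{where }\Delta=\frac{4C_0}{zH}.
\end{equation}

Write $Z=2z$, $D=H-\phi(Z)$ and $v=e^{-X/Z}$. On $[s_0,t]$,
\begin{equation}\label{deficit}
\av{v(1-v)1_{X<\ell^*}}=\phi(z)-\phi(Z)\le D .
\end{equation}
The function $\Omega(x)=x(1+\log(1/x))$ is concave and increasing on $[0,1]$ and vanishes at $0$. Since $e^r\ge1+r$, we have $(X/Z)v\le\Omega(v)(1-v)$. The weight $(1-v)1_{X<\ell^*}$ has total mass at most $H$. So Jensen's inequality and \eqref{deficit} give $b(Z)\le H\Omega(D/H)$.

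Suppose that $D_{s'}<c_2H$ at some time $s'\in[s_0+\Delta,t]$. For $s\in[s'-\Delta,s']$ put
\[
x(s)=2c_2+\frac{\psi_{s'}(Z)-\psi_s(Z)}H .
\]
Up to a negligible error, $\psi_{s'}(Z)-\psi_s(Z)=D_s-D_{s'}+\Gamma_{s'}-\Gamma_s$. Since $D_s\ge0$ and $\Gamma$ is nondecreasing,
\begin{equation}\label{both}
D_s\le x(s)H\qquad\text{and}\qquad\Gamma_{s'}-\Gamma_s\le x(s)H .
\end{equation}
Now $q^2\le H$, so Lemma \ref{lemup}(i) and \eqref{psidrift} give
\[
x(s)\le3c_2+11ZH\int_s^{s'}\Omega\bigl(x(r)\wedge1\bigr)\,dr .
\]
Here $11ZH\Delta=88C_0$ is a constant, while $\int_0dx/\Omega(x)$ diverges. By Osgood's comparison argument, a small enough $c_2$ forces $x\le1/10$ on $[s'-\Delta,s']$.

Take $s=s'-\Delta$. Then $\phi_s(Z)\ge0.9H$. By \eqref{deficit}, sizes below $Z$ contribute at most $eD_s\le0.3H$ to $\phi_s(Z)$. Hence $u_s(Z)\ge\Gamma_s+H/2$. Apply Lemma \ref{lemladder} from size $Z$ to size $\ell^*$, with $m=\Gamma_s+H/2$ and $h=H/4$. Its hypotheses hold by \eqref{qreg}, and it gives $\Gamma_{s'}-\Gamma_s\ge H/4$. This contradicts \eqref{both}, and \eqref{osc} follows.

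\emph{Step 3.} Iterate \eqref{osc}, starting from $s_0=0$, $H=3q$ and a value of $z$ that is a large constant multiple of $\ell$. The bound $H\ge3q\ell/z\ge q^{31/30}$ is preserved. The successive values of $\Delta$ decrease geometrically. Since $1/(\ell q)=2t$, their sum is at most $t/8$ if the initial multiple is large enough. With $\gamma_1=-\log_2(1-c_2)<1$, we obtain
\[
\phi_s(z)\le Cq\,(\ell/z)^{\gamma_1}\qquad\text{for }s\in[t/8,t]
\]
and all $z$ in our range.

Now choose $z\in[\ell\theta^{-1/30},2\ell\theta^{-1/30})$. Up to a negligible error,
\[
\Gamma_{s'}-\Gamma_s\le\psi_{s'}(z)-\psi_s(z)+\phi_s(z)\le Czq^2\theta t+Cq\theta^{\gamma_1/30}.
\]
Since $zq^2\theta t\le q\theta^{29/30}$, this proves (i) with $\gamma=\gamma_1/30$.

For (ii), let $r=s-n^{-0.01}t$. Apply Lemma \ref{lemladder} at time $r$ with $z=\ell^*$, $m=\Gamma_r$ and $y=c_0hn$. The time required is at most $6C_0tn^{-0.02}(q/h)^2\le n^{-0.01}t$. So $u_s(c_0hn)\ge\Gamma_r-h$, while $\Gamma_r\ge\Gamma_s-h$ by (i).
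\end{proof}

We can now bound $L_3$. Let $\kappa_0$ be a large constant and $t_0$ a small constant power of two, both to be fixed in Section \ref{secphase}. Let $t_*$ be the smallest power of two in our range with $\kappa(t_*)\ge\kappa_0$. By \eqref{qreg},
\begin{equation}\label{tstar}
\kappa(t_*)\le C\kappa_0,\qquad t_*=o(1),\qquad q(t_*)=o(1),\qquad\kappa(t)\ge c\kappa_0(t/t_*)^3\ \text{ for }t\ge t_* .
\end{equation}
For each power of two $t\in[t_*,t_0]$ put
\[
\theta(t)=\kappa(t)^{-0.1}+q(t)+n^{-0.01},\qquad h(t)=C_2\theta(t)^\gamma q(t).
\]
Summing over these values of $t$ gives
\begin{equation}\label{sum}
\sum_t\theta(t)^\gamma\le C\bigl(\kappa_0^{-\gamma/10}+t_0^{\gamma/2}\bigr)+o(1).
\end{equation}
In particular we may assume that $\theta(t)\le1/8$.

Place consecutive intervals $J$ of length $\theta(t)t/2$ in $[t/4,t]$, starting from the left and using as many as fit. Let $\cB_J$ be the event that $L_3\ge c_0h(t)n$ and $L_1+L_2\le4q(t)n$ throughout $J$.

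\begin{lemma}\label{lemthird}
\textup{(i)} Let $s\in(t/2,t]$. On $\cG$, if no $\cB_J$ with $J\subset[s-\theta(t)t,s]$ occurs, then
\begin{equation}\label{third}
L_3(s)\le C\theta(t)^\gamma L_1(s).
\end{equation}

\textup{(ii)} If $\kappa_0$ is large, then for every stopping time $\sigma\ge0$,
\[
\bP\bigl(\cB_J\text{ occurs for some $t$ and some }J\subset[\sigma,\infty)\ \big|\ \cF_\sigma\bigr)\le0.1 .
\]
\end{lemma}

\begin{proof}
Write $h=h(t)$, $\theta=\theta(t)$ and $S=(L_1+L_2)/n$. Note that $S$ is nondecreasing.

(i) Suppose that $L_3(s)>4hn$. As $4hn\ge\ell^*$, we have $\Gamma_s>S_s+4h$. Let $r\in[s-\theta t,s]$. Lemma \ref{lemholder}(i) gives $\Gamma_r>S_r+3h$, and then Lemma \ref{lemholder}(ii) gives $u_r(c_0hn)>S_r$. Thus $L_3\ge c_0hn$ throughout $[s-\theta t,s]$. This interval contains one of the intervals $J$, and $\cB_J$ occurs. So under the hypothesis of (i) we have $L_3(s)\le4hn$, and \eqref{third} follows from Lemma \ref{lemsize}.

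(ii) While $L_3\ge c_0hn$, triples meeting the three largest components ring at rate at least $(c_0h)^3n$. Each such ring raises $S$ by at least $c_0h$. On $\cB_J$ there are therefore at most $4q/(c_0h)\le C\kappa^{0.1}$ of them during $J$. A Poisson process of that rate has, on $J$, mean at least $c\theta^4\kappa\ge c\kappa^{0.6}$. Hence $\cB_J$ has conditional probability at most $\exp(-c\kappa^{0.6})$, given the process up to the start of $J$. There are at most $2\kappa^{0.1}$ intervals for each $t$, and the claim follows from \eqref{tstar}.
\end{proof}

\section{The random phase}\label{secphase}

This section proves Theorem \ref{thmain}. Put $\eta=1/(10R^2)$, and let $\|x\|$ be the distance from $x$ to $(\log\lambda)\mathbb Z$. We first record that \eqref{third} preserves the phase.

\begin{lemma}\label{lemlock}
Let $\kappa_0$ be large and $t_0$ small. Suppose that $\cG$ holds, that $L_2\le L_1/R$ at some time $s_0\in[t_*,t_0]$, and that \eqref{third} holds for all $s\in[s_0,t_0]$. Then
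\[
\Bigl\|\log\frac{L_1(s)}{L_1(s_0)}\Bigr\|\le\eta\qquad\text{for all }s\ge s_0 .
\]
\end{lemma}

\begin{proof}
Divide $[s_0,\infty)$ into \emph{stairs}, the maximal intervals on which $L_1$ is constant. Let $\e_i$ be the maximum of $L_3/L_1$ on the $i$th stair. Up to time $t_0$ this ratio is controlled by \eqref{third}. After time $t_0$ it is $o(1)$, by Lemma \ref{lemsize} and Theorem \ref{thRW}(a). So Lemma \ref{lemstair} applies to each stair in turn, and the quantity to be estimated is at most $2\sum_i\e_i$.

Each increase multiplies $L_1$ by at least $\lambda$. By Lemma \ref{lemsize}, an interval $(t/2,t]$ therefore meets at most $C$ stairs. For the same reason, the number of stairs after $t_0$ is bounded independently of $n$. Hence $\sum_i\e_i\le C\sum_t\theta(t)^\gamma+o(1)$, and \eqref{sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
The constants $c,C$ below do not depend on $\kappa_0$ or $t_0$. We fix $\kappa_0$ large and $t_0$ small in terms of them, and then let $n\to\infty$.

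\emph{Step 1: the typical evolution.} Let $\cB$ be the union of all the events $\cB_J$. By Lemma \ref{lemthird}, $\bP(\cB)\le0.1$, and on $\cG\setminus\cB$ the bound \eqref{third} holds on $[t_*,t_0]$. We may assume that its right side is at most $\eta L_1/10$.

Wait for the first increase of $L_1$ after time $t_*$. Let $\sigma$ be the first time from then on at which $L_2\ge(1/R-\eta)L_1$, and put $A=L_1(\sigma)$. Let $\cE\in\cF_\sigma$ be the event that
\[
\sigma\le Ct_*,\qquad c\le\frac A{q(t_*)n}\le C,\qquad L_2(\sigma)\le\Bigl(\frac1R-0.9\eta\Bigr)A,\qquad L_3(\sigma)\le\eta A .
\]

For suitable constants, $\cE$ holds on $\cG\setminus\cB$. Indeed, by Lemma \ref{lemsize} and \eqref{qreg}, $L_1$ increases at least twice between $t_*$ and $Ct_*$. By Lemma \ref{lemstair}(i), $\sigma$ lies strictly between the first two increases. The jump of $L_2$ at $\sigma$ is at most $\eta A/10$. Lemma \ref{lemlock} now gives
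\begin{equation}\label{typical}
\|\log(L_1(s)/A)\|\le\eta\qquad\text{for all }s\ge\sigma,\text{ on }\cG\setminus\cB .
\end{equation}

In Steps 2--4 we condition on $\cF_\sigma$ and assume $\cE$. We construct an event, with conditional probability at least a constant $c_3>0$, on which either $\cG$ fails or
\begin{equation}\label{shifted}
\|\log(L_1(s)/A)\|\ge3\eta\qquad\text{for all }s\ge Ct_* .
\end{equation}

\emph{Step 2: holding back the second component.} Let $t_1$ be a power of two that is a constant multiple of $t_*$. By Lemma \ref{lemsize} and \eqref{qreg}, we can choose it so that $\sigma\le t_1/4$, and so that $L_1(t_1/2)>A$ on $\cG$. Write $\ell_1=\ell(t_1)$ and $q_1=q(t_1)$. Then $q_1=o(1)$, $A$ is of order $q_1n$, and $\ell_1=o(A)$.

Call a component \emph{large} if its size is at least $\ell_1$, and \emph{small} otherwise. Call a triple \emph{forbidden} if it meets the two largest components and a third large component. Let $\sigma'$ be the first time from $\sigma$ on at which one of the following occurs:
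\begin{enumerate}
\item[(a)] the second largest component merges with a large component;
\item[(b)] $L_3\ge2A/R^2$;
\item[(c)] since time $\sigma$, the second largest component has gained at least $\eta A/2$ vertices from small components;
\item[(d)] $K(\ell_1)>3\ell_1q_1$, or the time equals $t_1/2$.
\end{enumerate}
Before $\sigma'$ we have
\begin{equation}\label{held}
(1/R-\eta)A\le L_2<A/R ,
\end{equation}
so $L_1=A$ up to and including time $\sigma'$. Hence (d) cannot occur on $\cG$.

Before $\sigma'$, the large components contain at most $3q_1n$ vertices. So forbidden triples ring at rate at most $27q_1^3n$. By \eqref{tstar}, the probability that none rings in $(\sigma,\sigma']$ is at least
\[
e^{-27\kappa(t_1)}\ge e^{-C\kappa_0}.
\]

By \eqref{unequal}, the second largest component can absorb a small one only through a triple that meets the largest. Its expected gain from such mergers up to $\sigma'$ is at most $t_1(3q_1)^2n\cdot3\ell_1q_1=O(q_1^2n)=o(A)$. So (c) has probability $o(1)$.

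We require that no forbidden triple rings in $(\sigma,\sigma']$ and that (c) does not occur. On $\cG$ this leaves cases (a) and (b). Let $B$ be the value of $L_2$ just before $\sigma'$. In case (a) the absorbed component has size in $(B/R,2A/R^2)$, since otherwise the triple would be forbidden, by \eqref{unequal}. In case (b) we have $L_3(\sigma')\in[2A/R^2,4A/R^2)$.

\emph{Step 3: the overshoot.} Call a triple \emph{heavy} if at least two of its vertices lie in large components. By \eqref{unequal}, any other triple can only create a component of size less than $(R+1)\ell_1=o(A)$. We make two further requirements.
\begin{itemize}
\item In case (b), the next heavy triple consists of an isolated vertex and one vertex from each of the second and third largest components.
\item After that, and directly in case (a), the next heavy triple consists of an isolated vertex and one vertex from each of the two largest components.
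\end{itemize}
We also require that each of these triples rings within time $1/(q_1^2n)=o(t_1)$.

As long as \eqref{iso} holds and $K(\ell_1)\le3\ell_1q_1$, heavy triples ring at rate at most $5q_1^2n$, and the required ones at rate at least $cq_1^2n$. So with conditional probability at least $c$, either these requirements are met or $\cG$ fails.

In case (b), \eqref{rule} shows that the first required triple merges the second and third largest components. In both cases the second largest component then has a size $B'$ with $B(1+1/R)\le B'\le B+4A/R^2$. By \eqref{held} and $R^{-2}=10\eta$,
\[
(1/R+8\eta)A\le B'\le(1/R+40\eta)A .
\]
By \eqref{rule}, the last required triple merges the two largest components. This happens at a time $\sigma''\le t_1$. The new value $A'=A+B'$ of $L_1$ satisfies $7\eta\le\log(A'/A)-\log\lambda\le40\eta$. Since $\log\lambda\ge90\eta$,
\begin{equation}\label{jump}
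\|\log(A'/A)\|\ge7\eta .
\end{equation}
At time $\sigma''$ all other components have size less than $2A/R^2$.

\emph{Step 4: keeping the new phase.} Our last requirement is that no $\cB_J$ with $J\subset[\sigma'',\infty)$ occurs. By Lemma \ref{lemthird}(ii) this has conditional probability at least $0.9$. Altogether the requirements of Steps 2--4 are met, or $\cG$ fails, with conditional probability at least $c_3=ce^{-C\kappa_0}$.

Let $\Delta$ be the maximum of $\theta(t)t$ over powers of two $t\in[t_*,4t_1]$. For $t>4t_1$ and $s>t/2$ we have $s-\theta(t)t>\sigma''$. So on $\cG$, Lemma \ref{lemthird}(i) gives \eqref{third} for all $s\in[\sigma''+\Delta,t_0]$.

It remains to cross the interval $[\sigma'',\sigma''+\Delta]$. Apply Lemma \ref{lemholder} with the power of two $t$ for which $\sigma''\in(t/4,t/2]$. Part (ii), with $h=2A/(c_0R^2n)$, gives
\[
n\Gamma_{\sigma''}\le A'+\frac{4A}{c_0R^2}.
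\]
We have $\Delta/t\le C\kappa_0^{-0.1}+o(1)$. So for large $\kappa_0$, part (i) gives
\[
n\Gamma_{\sigma''+\Delta}\le A'+\frac{5A}{c_0R^2}<A'+\frac AR ,
\]
where we used $R>1000=5/c_0$. Thus throughout $[\sigma'',\sigma''+\Delta]$ all components except the largest have size less than $A/R$. By \eqref{unequal}, $L_1$ stays equal to $A'$. Lemma \ref{lemlock} with $s_0=\sigma''+\Delta$, combined with \eqref{jump}, proves \eqref{shifted}.

\emph{Final step.} Fix $d>d_c$ and write $L=L_1(G_{\lfloor dn\rfloor})$. By Theorem \ref{thbefore}, step $\lfloor dn\rfloor$ occurs whp at least $d-d_c$ time units after $\tau$. Lemma \ref{lemsize} and \eqref{qreg} then give $L\ge c'n$ whp. Also $t_*=o(1)$, so \eqref{typical} and \eqref{shifted} apply to this step.

Let $v>0$, and let $\cV\in\cF_\sigma$ be the event that $\|\log(v/A)\|\ge2\eta$. Recall that $\bP(\cE)\ge0.9-o(1)$.
\begin{itemize}
\item If $\bP(\cE\cap\cV)\ge0.4$, then $\cV$ and \eqref{typical} hold together with probability at least $0.3-o(1)$.
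\item Otherwise $\bP(\cE\setminus\cV)\ge0.5-o(1)$. Then $\cV$ fails and \eqref{shifted} holds with probability at least $c_3/2-o(1)$.
\end{itemize}
On either of these events $|\log(L/v)|\ge\eta$, and so $|L-v|\ge\eta v/2$. The error terms do not depend on $v$, and $\eta$ and $c_3$ do not depend on $d$. This proves \eqref{main}.
\end{proof}

\end{document}
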